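\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rsym}{\R^{2\times 2}_{\mathrm{sym}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\gm}{\mathbf{g}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\title[A short proof of a $\Gamma$-limit of Willmore functionals]
{A short proof of the $\Gamma$-convergence of Willmore functionals with
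curvature penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Olbermann has determined the $\Gamma$-limit of the Willmore energy of graphs
when the area of the non-flat region is penalized with a diverging weight. We
give a short proof of this theorem that relies only on textbook facts about $BV$
functions. The lower bound follows from one calibration inequality, which covers
the absolutely continuous, Cantor and jump parts together. The upper bound is
attained by polyhedral graphs with rounded edges.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: A penalized Willmore problem}

For a surface $M\subset\R^3$ with principal curvatures $\kappa_1,\kappa_2$,
consider the energy
\[
\lambda^{-1/2}\int_M(\kappa_1^2+\kappa_2^2)\dd\HH^2
+\lambda^{1/2}\,\HH^2\big(\{\kappa_1^2+\kappa_2^2\neq0\}\big)\,.
\]
If $\lambda$ is large, a surface of bounded energy has to do all of its bending
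on a set of small area. Olbermann \cite{Olb18} has shown that, for graphs, the
$\Gamma$-limit as $\lambda\to\infty$ is an extension of
$2\int_M(|\kappa_1|+|\kappa_2|)\dd\HH^2$ to surfaces whose curvature is a
measure. The proof passes through the relaxation of the energy at fixed
$\lambda$, and each of the two bounds takes three blow-up arguments. Our aim is
to prove the same theorem directly from the definition of the energy.

\subsection{Statement of main result}

Throughout, $\Omega\subset\R^2$ is a bounded domain with smooth boundary. We
write $BH(\Omega)$ for the functions in $W^{1,1}(\Omega)$ whose gradient is in
$BV(\Omega;\R^2)$, and $\A=BH(\Omega)\cap W^{1,\infty}(\Omega)$. Given
$v\in\R^2$ and $\xi\in\Rsym$, put $v^\bot=(-v_2,v_1)$, $\jb v=\sqrt{1+|v|^2}$
and
\[
\NN(v)=\frac{(v,-1)}{\jb v}\,,\qquad \gm(v)=\mathrm{Id}+v\otimes v\,,\qquad
S(v,\xi)=\frac{\gm(v)^{-1/2}\,\xi\,\gm(v)^{-1/2}}{\jb v}\,.
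\]
For $v=\nabla u$ and $\xi=\nabla^2u$, these are the normal, the metric and the
shape operator of the graph of $u$. Let $\rho^0(\xi)$ be the sum of the absolute
values of the eigenvalues of $\xi$. Let $F_\lambda(\xi)=|\xi|^2+\lambda$ for
$\xi\ne0$, and $F_\lambda(0)=0$. The two energy densities are
\[
f_\lambda(v,\xi)=\lambda^{-1/2}F_\lambda(S(v,\xi))\jb v\,,\qquad
G(v,\xi)=2\rho^0(S(v,\xi))\jb v\,.
\]
The energy of $u\in W^{2,2}(\Omega)$ is
\[
\F_\lambda(u)=\int_\Omega f_\lambda(\nabla u,\nabla^2u)\dd x\,,
\]
and the limit energy of $u\in BH(\Omega)$ is, with $v=\nabla u$,
\[
\begin{split}
\F(u)&=\int_\Omega G(v,\nabla v)\dd x
+\int_\Omega G\Big(v,\frac{\mathrm d Dv}{\mathrm d|Dv|}\Big)\dd|D^cv|\\
&\quad+2\int_{J_v}\arccos\big(\NN(v^+)\cdot\NN(v^-)\big)
\sqrt{1+|v\cdot\nu^\bot|^2}\dd\HH^1\,.
\end{split}
\]
Here $\nabla v$ is the density of the absolutely continuous part of $Dv$, and
$D^cv$ is the Cantor part; in the second integral $v$ stands for its approximate
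limit. The jump set $J_v$ has normal $\nu$, and the traces $v^\pm$ on it share
the tangential component $v\cdot\nu^\bot$.

\begin{theorem}[{\cite[Theorem 1]{Olb18}}]\label{thm:main}
The following statements hold for $\lambda\to\infty$.
\begin{itemize}
\item[(i)] Suppose that $u_\lambda\in W^{2,2}(\Omega)$ satisfy
$\int_\Omega u_\lambda\dd x=0$, $\|\nabla u_\lambda\|_{L^\infty}\le C$ and
$\limsup\F_\lambda(u_\lambda)<\infty$. Then, along a subsequence and for some
$u\in\A$,
\begin{equation}\label{eq:conv}
u_\lambda\to u\text{ in }W^{1,1}(\Omega)\,,\qquad
\nabla u_\lambda\to\nabla u\text{ weakly * in }BV(\Omega;\R^2)\,.
\end{equation}
\item[(ii)] Whenever $u_\lambda\in W^{2,2}(\Omega)$ and $u\in BH(\Omega)$
satisfy \eqref{eq:conv},
\[
\liminf_{\lambda\to\infty}\F_\lambda(u_\lambda)\ge\F(u)\,.
\]
\item[(iii)] Every $u\in\A$ is the limit, in the sense of \eqref{eq:conv}, of
functions $u_\lambda\in W^{2,2}(\Omega)$ with
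\[
\limsup_{\lambda\to\infty}\F_\lambda(u_\lambda)\le\F(u)\,.
\]
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] We prove part (ii) without any $L^\infty$ bound on the gradients, and
the sequence we construct for part (iii) is uniformly Lipschitz. Connectedness
of $\Omega$ is used only in part (i), where it is needed for the mean value to
fix the additive constant.
\item[(ii)] The proof in \cite{Olb18} uses the 2-quasiconvex envelope of
$f_\lambda$, a relaxation theorem with lower order terms, the blow-up method of
Fonseca and M\"uller with a truncation adapted to quadratic growth, and a second
order cell problem on the jump set. It also draws on Alberti's rank one theorem,
a continuity theorem of Reshetnyak type, the trace theory of $BH$, and several
lemmas of \cite{Olb17}. None of these is needed here.
\item[(iii)] Two constructions take their place. The first associates to each
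smooth $1$-Lipschitz map from the hemisphere of normals to $\R^3$ a divergence
$\dv\Phi(\nabla u)$ that bounds the energy from below, up to an error of order
$\lambda^{-1/2}$ (Section \ref{sec:calib}). The second joins local polyhedral
approximations of a smooth function by taking a minimum, so that no mesh has to
be built (formula \eqref{eq:min}).
\end{itemize}
\end{remark}

\subsection{Scientific context}

We know of no proof of Theorem \ref{thm:main} besides the original one. Its
geometrically linear version, with $\nabla^2u$ in place of the shape operator,
is treated in \cite{Olb17} and describes Michell trusses. The integrand
$F_\lambda$, and the use of the determinant to estimate it from below, go back
to Kohn and Strang \cite{KS86}. The closest precedent for our lower bound is the
work of Babadjian, Iurlano and Rindler \cite{BIR23} on light elastic structures,
which has been simplified and extended in \cite{AIR26}. There, compensated
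compactness is applied to the quadratic forms $|S|^2-(A:S)^2$ with constant
matrices $A$. We use the same forms, but let $A$ depend on $\nabla u$ in such a
way that the linear term remains a divergence. Lower bounds by expressions
$\dv\Phi(\nabla u)$ are familiar from the Aviles--Giga functional
\cite{JK00,ADM99}.

The relation between $\int(|\kappa_1|+|\kappa_2|)$ and the sum of edge lengths
times dihedral angles, including the role of the principal directions, is
discussed in \cite{PKDWP19}. For the linear functional $\int\rho^0(D\nabla u)$,
piecewise affine functions are known to be dense in energy \cite{AABU22,ABC23}.
Like these works, we orient the edges locally along eigenvectors. Their main
difficulty is to connect differently oriented grids by a triangulation, and this
is the step that \eqref{eq:min} avoids. Rounding edges by cylinders is
classical; a related smoothing of polyhedral graphs appears in \cite{MS18}.
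Finally, Lemma \ref{lem:moll} is in essence a special case of the continuity
theorem of Rindler and Shaw \cite{RS13}. We need it only for convolutions, and
prove it directly.

\subsection{Comparison to the one-dimensional problem}

Our argument is modeled on the case of a plane curve with tangent angle $\theta$
and curvature $\kappa=\theta'$. Wherever $\kappa\neq0$, one has
$\lambda^{-1/2}(\kappa^2+\lambda)\ge\pm2\theta'$. The right hand side is a
derivative and therefore passes to the limit. The bound is attained by
inscribing a polygon and replacing its corners by circular arcs of radius
$\lambda^{-1/2}$.

For surfaces, the same pointwise inequality only gives $2|S|$, which is smaller
than $2\rho^0(S)$ unless $\det S=0$. We close the gap with a multiple of
$\lambda^{-1/2}\det S$, which tends to zero in the sense of distributions. In the
upper bound, an arbitrary inscribed polyhedron is no longer optimal, and the
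directions of the edges have to be chosen.

\subsection{Some notation, plan of the paper}

For matrices, $A:\xi=\operatorname{tr}(A^T\xi)$ and $|\xi|^2=\xi:\xi$. The
derivative in direction $e$ is $\partial_e$, and $[a,b]$ is the segment between
$a$ and $b$. Constants $C$ may differ from one occurrence to the next. The
function $G$ is continuous, and $G(v,\cdot)$ is a norm on $\Rsym$. Since
$\gm(v)$ has eigenvalues $1$ and $\jb v^2$,
\begin{equation}\label{eq:growth}
G(v,\xi)\le4|\xi|\,,\qquad
f_\lambda(v,\xi)\ge2|S(v,\xi)|\jb v\ge2\jb v^{-2}|\xi|\,.
\end{equation}

Section \ref{sec:prelim} lists the results that we quote. Section \ref{sec:aux}
contains the auxiliary lemmas, and Section \ref{sec:proof} the proof of Theorem
\ref{thm:main}. The two polyhedral constructions used for the upper bound are
carried out in Section \ref{sec:poly}.

\section{Preliminaries}\label{sec:prelim}

Let $U\subset\R^2$ be open and bounded. For $v\in BV(U;\R^2)$ we write
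$Dv=\sigma|Dv|$, where $|\sigma|=1$.

\begin{theorem}[{\cite[Lemma 3.76, Theorems 3.77, 3.78 and 3.96]{AFP00}}]
\label{thm:BV}
Let $v\in BV(U;\R^2)$.
\begin{itemize}
\item[(i)] For $|Dv|$-almost every $x$ there are $v^\pm(x)\in\R^2$ and
$\nu(x)\in S^1$ such that, as $r\to0$, the functions $z\mapsto v(x+rz)$ converge
in $L^1_{\mathrm{loc}}(\R^2)$ to the function with values $v^\pm(x)$ on
$\{\pm z\cdot\nu(x)>0\}$. Outside $J_v$, $v^+=v^-$ is the approximate limit of
$v$. On $J_v$, we have $Dv=(v^+-v^-)\otimes\nu\,\HH^1$.
\item[(ii)] Put $v^t=(1-t)v^-+tv^+$. If $\Phi\in C^1(\R^2;\R^2)$ has bounded
gradient, then $\Phi(v)\in BV(U;\R^2)$ and
\[
D(\Phi(v))=\Big(\int_0^1\nabla\Phi(v^t)\dd t\Big)Dv\,.
\]
\end{itemize}
\end{theorem}

If $v$ is a gradient, then $\sigma$ is symmetric. In that case $v^+-v^-$ is
parallel to $\nu$ and $\sigma=\pm\nu\otimes\nu$ at $|Dv|$-almost every point of
$J_v$.

We use three more standard facts. Bounded sequences in $BV(\Omega)$ are
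precompact in $L^1(\Omega)$. A sequence converges weakly * in $BV(\Omega)$ if
and only if it is bounded there and converges in $L^1$. Two $BV$ functions on
the two sides of $\partial\Omega$ with equal traces form a $BV$ function whose
derivative does not charge $\partial\Omega$. See \cite[Theorem 3.23,
Proposition 3.13 and Corollary 3.89]{AFP00}.

\section{Some auxiliary lemmas}\label{sec:aux}

\subsection{Geometric considerations}

For $v,e\in\R^2$ and $\nu\in S^1$, let
\[
T_e(v)=(e^\bot,v\cdot e^\bot)\in\R^3\,,\qquad
\theta_\nu(v)=\arcsin\big(\NN(v)\cdot(\nu,0)\big)\,.
\]
If a graph is folded over a line with normal $\nu$, then $T_\nu$ is tangent to
the fold, and $\theta_\nu$ is the angle of rotation about it. Both functions are
smooth in $v$. Moreover $T_e$ is linear in $e$, and $\partial_eT_e=0$.

\begin{lemma}\label{lem:geo}
\begin{itemize}
\item[(i)] At every $v\in\R^2$ and for all $e,e'\in\R^2$,
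\[
\jb v^{-2}\,T_e\cdot T_{e'}=e\cdot\gm^{-1}e'
=\jb v^{2}\,\partial_e\NN\cdot\partial_{e'}\NN\,.
\]
In particular, $G(v,e\otimes e)=2e\cdot\gm^{-1}e=2|T_e||\partial_e\NN|$.
\item[(ii)] We have $|\partial_e\theta_\nu|\le|\partial_e\NN|$ and
$\partial_\nu\theta_\nu=|\partial_\nu\NN|$. If $b-a$ is parallel to $\nu$, then
\[
\int_0^1G\big(a+t(b-a),(b-a)\otimes\nu\big)\dd t
=2\sqrt{1+|a\cdot\nu^\bot|^2}\,\arccos\big(\NN(a)\cdot\NN(b)\big)\,.
\]
\item[(iii)] For $v\in\R^2$ and $\xi\in\Rsym$ there are $\nu_1,\nu_2\in S^1$ with
$\nu_1\cdot\gm(v)^{-1}\nu_2=0$, and $s_1,s_2\in\R$ with
$|s_k|\le\jb v^2|\xi|$, such that
\[
\xi=\sum_{k=1}^2s_k\,\nu_k\otimes\nu_k\,,\qquad
G(v,\xi)=\sum_{k=1}^2|s_k|\,G(v,\nu_k\otimes\nu_k)\,.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) By polarization we may take $e=e'$. We have
$|T_e|^2=\jb v^2|e|^2-(v\cdot e)^2$ and
$\gm^{-1}=\mathrm{Id}-\jb v^{-2}v\otimes v$, and $\jb v\partial_e\NN$ is the
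component of $(e,0)$ orthogonal to $\NN$. So all three expressions equal
$|e|^2-\jb v^{-2}(v\cdot e)^2$. The last claim follows from
$G(v,\xi)=2\rho^0(\gm^{-1/2}\xi\gm^{-1/2})$.

(ii) The inequality holds because $\pi/2-\theta_\nu$ is the spherical distance
between $\NN$ and $(\nu,0)$. On a line parallel to $\nu$, the quantities
$q=v\cdot\nu^\bot$ and $|T_\nu|=\sqrt{1+q^2}$ are constant, and
\[
\NN=\sin\theta_\nu\,(\nu,0)+\cos\theta_\nu\,\frac{(q\nu^\bot,-1)}{|T_\nu|}\,,
\qquad\tan\theta_\nu=\frac{v\cdot\nu}{|T_\nu|}\,.
\]
Thus $\NN$ traverses half of a great circle, with increasing arclength parameter
$\theta_\nu$. This gives $\partial_\nu\theta_\nu=|\partial_\nu\NN|$. By (i), both
sides of the asserted identity equal
$2|T_\nu|\,|\theta_\nu(b)-\theta_\nu(a)|$.

(iii) Write $\gm^{-1/2}\xi\gm^{-1/2}=\sum_k\tau_k\,y_k\otimes y_k$ with
orthonormal $y_1,y_2$, and take $\nu_k=\gm^{1/2}y_k/|\gm^{1/2}y_k|$ and
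$s_k=\tau_k|\gm^{1/2}y_k|^2$.
\end{proof}

By Lemma \ref{lem:geo} (ii), the three terms of $\F$ combine into one. Namely,
$\F(u)=\F(u,\Omega)$, where for $v=\nabla u$ and a Borel set $X$ we define
\begin{equation}\label{eq:F}
\F(u,X)=\int_X\int_0^1G(v^t,\sigma)\dd t\dd|Dv|\,.
\end{equation}

\subsection{Calibrations}\label{sec:calib}

\begin{definition}
A \emph{calibration} is a map $\Phi\in C^\infty(\R^2;\R^2)$ with bounded
gradient such that
\[
|e\cdot\nabla\Phi(v)e|\le e\cdot\gm(v)^{-1}e\qquad\text{for all }v,e\in\R^2\,.
\]
\end{definition}

\begin{lemma}\label{lem:ineq}
Let $\Phi$ be a calibration, $w\in W^{2,2}(\Omega)$ and
$0\le\varphi\in C_c^\infty(\Omega)$. Then
\[
\int_\Omega\varphi\,f_\lambda(\nabla w,\nabla^2w)\dd x\ge
-2\int_\Omega\Phi(\nabla w)\cdot\nabla\varphi\dd x
-2\lambda^{-1/2}\|\nabla\varphi\|_{L^\infty}\|\nabla^2w\|_{L^1}\,.
\]
\end{lemma}

\begin{proof}
Let $A,S\in\Rsym$, where $A$ has eigenvalues $\alpha_1,\alpha_2\in[-1,1]$. In an
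orthonormal eigenbasis of $A$,
\[
(A:S)^2-2\det A\det S
=\alpha_1^2S_{11}^2+\alpha_2^2S_{22}^2+2\alpha_1\alpha_2S_{12}^2\le|S|^2\,.
\]
Together with $2A:S\le\lambda^{1/2}+\lambda^{-1/2}(A:S)^2$, this gives
\[
\lambda^{-1/2}F_\lambda(S)\ge2A:S-2\lambda^{-1/2}\det A\det S
\]
for $S\ne0$; for $S=0$ both sides vanish. We apply this to $S=S(v,\xi)$ and
\[
A(v)=\tfrac12\,\gm^{1/2}\big(\nabla\Phi+\nabla\Phi^T\big)\gm^{1/2}\,,
\]
whose eigenvalues lie in $[-1,1]$ because $\Phi$ is a calibration. As
$\jb vA:S=\nabla\Phi:\xi$ and $\det S=\jb v^{-4}\det\xi$, we obtain
\begin{equation}\label{eq:pointwise}
f_\lambda(v,\xi)\ge2\nabla\Phi(v):\xi-2\lambda^{-1/2}k(v)\det\xi\,,\qquad
k(v)=\jb v^{-3}\det A(v)\,.
\end{equation}

Both terms on the right are divergences when $v=\nabla w$ and $\xi=\nabla v$.
The first is $2\dv\Phi(v)$. For the second, put
$P(v)=\int_0^{v_1}k(t,v_2)\dd t$, so that
$|P|\le\int_0^\infty(1+t^2)^{-3/2}\dd t=1$. If $v:\Omega\to\R^2$ is smooth, then
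$k(v)\det\nabla v=\partial_1(P(v)\partial_2v_2)-\partial_2(P(v)\partial_1v_2)$,
and hence
\[
\Big|\int_\Omega\varphi\,k(v)\det\nabla v\dd x\Big|
\le\|\nabla\varphi\|_{L^\infty}\|\nabla v\|_{L^1}\,.
\]
Since $k$ is bounded and continuous, this estimate extends to
$v\in W^{1,2}(\Omega;\R^2)$ by density. It remains to multiply
\eqref{eq:pointwise} by $\varphi$ and integrate.
\end{proof}

The next lemma shows that there are enough calibrations to recover the integrand
in \eqref{eq:F}.

\begin{lemma}\label{lem:sharp}
Let $a,b\in\R^2$ and $\xi\in\Rsym$. If $a\ne b$, assume that
$\xi=\pm\nu\otimes\nu$ with $\nu\in S^1$ parallel to $b-a$. Then there is a
calibration $\Phi$ with
\[
2\nabla\Phi(v):\xi=G(v,\xi)\qquad\text{for all }v\in[a,b]\,.
\]
\end{lemma}

\begin{proof}
Let $\psi\in C^\infty(\R^2;\R^3)$ be bounded, with
$|\partial_e\psi|\le|\partial_e\NN|$ for all $e$. Define $\Phi$ by
\[
\Phi(v)\cdot e=\psi(v)\cdot T_e(v)\qquad\text{for all }e\in\R^2\,.
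\]
Its gradient is bounded, because $|\nabla\psi|\le C\jb v^{-1}$,
$|T_e|\le\jb v|e|$ and $|\nabla T_e|=|e|$. From $\partial_eT_e=0$ we get
\begin{equation}\label{eq:dPhi}
e\cdot\nabla\Phi\,e=\partial_e\psi\cdot T_e\,,
\end{equation}
so $\Phi$ is a calibration by Lemma \ref{lem:geo} (i). We now choose $\psi$.

If $a\ne b$, take $\psi=\pm\theta_\nu\,T_\nu(a)/|T_\nu(a)|$, with the sign of
$\xi$. This is admissible by Lemma \ref{lem:geo} (ii). On $[a,b]$ the vector
$T_\nu$ is constant, and \eqref{eq:dPhi} gives
$2\nabla\Phi:\xi=2|\partial_\nu\NN||T_\nu|=G(v,\xi)$.

If $a=b$, decompose $\xi$ as in Lemma \ref{lem:geo} (iii) with $v=a$. By Lemma
\ref{lem:geo} (i), at this point
$(\partial_{\nu_1}\NN,\partial_{\nu_2}\NN)$ and $(T_{\nu_1},T_{\nu_2})$ are
orthogonal pairs of non-zero vectors. So there is an orthogonal $3\times3$ matrix
$O$ that maps $\partial_{\nu_k}\NN$ to a positive multiple of $s_kT_{\nu_k}$
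for each $k$ with $s_k\ne0$. With $\psi=O\NN$, \eqref{eq:dPhi} gives
\[
2\nabla\Phi(a):\xi=2\sum_{k=1}^2|s_k||\partial_{\nu_k}\NN||T_{\nu_k}|
=G(a,\xi)\,.\qedhere
\]
\end{proof}

\subsection{Mollification}

\begin{lemma}\label{lem:moll}
For $u\in\A$ there are uniformly Lipschitz functions $u_r\in C_c^\infty(\R^2)$
such that, as $r\to0$, $u_r\to u$ in $L^1(\Omega)$ and $\limsup\F(u_r)\le\F(u)$.
\end{lemma}

\begin{proof}
Near $\partial\Omega$ we use coordinates $(s,t)$, where $s\in\partial\Omega$ and
$t$ is the signed distance, positive outside. Set $u(s,t)=3u(s,-t)-2u(s,-2t)$ for
small $t>0$. The traces of $u$, $\partial_su$ and $\partial_tu$ from the two
sides then agree. After multiplication by a cutoff function equal to $1$ near
$\overline\Omega$, we have extended $u$ to a compactly supported Lipschitz
function, with $v=\nabla u\in BV(\R^2;\R^2)$ and $|Dv|(\partial\Omega)=0$.

Let $\eta\in C_c^\infty(B(0,1))$ be radial and non-negative with integral $1$.
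Put $\eta_r=r^{-2}\eta(\cdot/r)$, $u_r=\eta_r*u$ and $v_r=\nabla u_r$. Only the
energy estimate requires proof. We have
$\nabla v_r(x)=\int\eta_r(x-y)\sigma(y)\dd|Dv|(y)$. The triangle inequality for
the norm $G(v_r(x),\cdot)$ and the substitution $x=y+rz$ yield
\begin{equation}\label{eq:jensen}
\F(u_r)\le\int_{\{\dist(y,\Omega)<r\}}\int_{\R^2}\eta(z)\,
G\big(v_r(y+rz),\sigma(y)\big)\dd z\dd|Dv|(y)\,.
\end{equation}
Let $m(s)=\int_{\{z_1<s\}}\eta\dd z$. By Theorem \ref{thm:BV} (i), for
$|Dv|$-almost every $y$ and every $z$,
\[
v_r(y+rz)=\int_{\R^2}\eta(z')\,v\big(y+r(z-z')\big)\dd z'
\to v^{m(z\cdot\nu(y))}(y)\,.
\]
The inner integral in \eqref{eq:jensen} is at most $4$ by \eqref{eq:growth}, and
it converges to
\[
\int_\R m'(s)\,G\big(v^{m(s)}(y),\sigma(y)\big)\dd s
=\int_0^1G\big(v^t(y),\sigma(y)\big)\dd t\,.
\]
By dominated convergence, the right hand side of \eqref{eq:jensen} tends to
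$\F(u,\overline\Omega)=\F(u)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Compactness}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
By \eqref{eq:growth}, every $w\in W^{2,2}(\Omega)$ with bounded gradient
satisfies
\begin{equation}\label{eq:coercive}
2\|\nabla^2w\|_{L^1}\le\big(1+\|\nabla w\|_{L^\infty}^2\big)\F_\lambda(w)\,.
\end{equation}
This and Poincar\'e's inequality show that $u_\lambda$ and $\nabla u_\lambda$ are
bounded in $BV$. Hence a subsequence satisfies \eqref{eq:conv}. The limit
inherits the gradient bound and so belongs to $\A$.
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
We may assume that the lower limit is finite. We pass to a subsequence that
realizes it, and along which the measures
$f_\lambda(\nabla u_\lambda,\nabla^2u_\lambda)\dd x$ converge weakly * to some
$\mu\ge0$. Then $\mu(\Omega)\le\lim\F_\lambda(u_\lambda)$. Write $v=\nabla u$,
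and let $\zeta$ be the density of the absolutely continuous part of $\mu$ with
respect to $|Dv|$.

Let $\Phi$ be a calibration. By \eqref{eq:conv}, the norms
$\|\nabla^2u_\lambda\|_{L^1}$ are bounded and
$\Phi(\nabla u_\lambda)\to\Phi(v)$ in $L^1$. So Lemma \ref{lem:ineq} gives
$\mu\ge2\dv\Phi(v)$, and Theorem \ref{thm:BV} (ii) turns this into
\begin{equation}\label{eq:zeta}
\zeta(x)\ge2\int_0^1\nabla\Phi(v^t(x)):\sigma(x)\dd t
\qquad\text{for $|Dv|$-almost every }x\,.
\end{equation}
The gradients of calibrations form a subset of $C(\R^2;\R^{2\times2})$, which is
a separable metrizable space for locally uniform convergence. Using a countable
dense family of them, we see that \eqref{eq:zeta} holds for all calibrations
outside a single null set. For almost every $x$ we may therefore insert the
calibration that Lemma \ref{lem:sharp} provides for $a=v^-(x)$, $b=v^+(x)$ and
$\xi=\sigma(x)$. This gives $\zeta\ge\int_0^1G(v^t,\sigma)\dd t$, and by
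\eqref{eq:F},
\[
\mu(\Omega)\ge\int_\Omega\zeta\dd|Dv|\ge\F(u)\,.\qedhere
\]
\end{proof}

\subsection{Upper bound}

We call a continuous function $p:\R^2\to\R$ \emph{polyhedral} if, over each open
square, its graph lies in the union of the graphs of finitely many distinct
affine functions $\ell_1,\dots,\ell_n$. The lines $\{\ell_i=\ell_j\}$, of which
there are at most $n^2$, cut the square into convex polygons. By continuity, $p$
is affine on each of them. The following two statements are proved in Section
\ref{sec:poly}.

\begin{proposition}\label{prop:poly}
For $u\in C_c^\infty(\R^2)$ there are polyhedral functions $p_\delta$ such that,
as $\delta\to0$, $\|p_\delta-u\|_{W^{1,\infty}(\R^2)}\to0$ and
$\limsup\F(p_\delta,\overline\Omega)\le\F(u)$.
\end{proposition}

\begin{proposition}\label{prop:round}
Let $p$ be polyhedral with $|\nabla p|\le L$. For large $\lambda$ there are
$w_\lambda\in W^{2,\infty}(\Omega)$ with $|\nabla w_\lambda|\le9L$ such that, as
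$\lambda\to\infty$, $w_\lambda\to p$ uniformly and
$\limsup\F_\lambda(w_\lambda)\le\F(p,\overline\Omega)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
We apply Lemma \ref{lem:moll}, Proposition \ref{prop:poly} and Proposition
\ref{prop:round} in this order. They yield a constant $C$, numbers
$\lambda_j\uparrow\infty$, and for each $\lambda\ge\lambda_j$ a function
$w_{j,\lambda}\in W^{2,\infty}(\Omega)$ with
\[
\|\nabla w_{j,\lambda}\|_{L^\infty}\le C\,,\qquad
\|w_{j,\lambda}-u\|_{L^1}\le\frac1j\,,\qquad
\F_\lambda(w_{j,\lambda})\le\F(u)+\frac1j\,.
\]
Set $u_\lambda=w_{j,\lambda}$ for $\lambda_j\le\lambda<\lambda_{j+1}$. Then
$u_\lambda\to u$ in $L^1$ and $\limsup\F_\lambda(u_\lambda)\le\F(u)$. By
\eqref{eq:coercive} the gradients $\nabla u_\lambda$ are bounded in $BV$. Their
only possible limit point in $L^1$ is $\nabla u$, and \eqref{eq:conv} follows.
\end{proof}

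\section{The polyhedral constructions for the upper bound}\label{sec:poly}

\begin{proof}[Proof of Proposition \ref{prop:poly}]
In this proof, constants depend only on $u$ and $\Omega$.

\medskip

\emph{Step 1: Local approximations.} Tile $\R^2$ by the closed squares $Q_i$ of
side $\delta$ with centers $x_i\in\delta\Z^2$, and put $h=\delta^{3/2}$. Let
$d_i$ be the distance from $Q_i$ in the maximum norm; it is the maximum of five
affine functions. Let $q_h$ be the piecewise affine interpolant of $t^2/2$ with
nodes $h\Z$. Then $|q_h(t)-t^2/2|\le h^2$ and $|q_h'(t)-t|\le h$, and $q_h'$
jumps by $h$ at each node.

Decompose $\nabla^2u(x_i)=\sum_ks_{ik}\,\nu_{ik}\otimes\nu_{ik}$ according to
Lemma \ref{lem:geo} (iii) with $v=\nabla u(x_i)$, so that $|s_{ik}|\le C$. Define
\[
p_i(x)=u(x_i)+\nabla u(x_i)\cdot(x-x_i)
+\sum_{k=1}^2s_{ik}\,q_h\big((x-x_i)\cdot\nu_{ik}\big)\,.
\]
With $t^2/2$ in place of $q_h$, this would be the second order Taylor polynomial
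of $u$. Since $\delta^3=h^2$ and $\delta^2\le h$, there is a constant $M$ with
\begin{equation}\label{eq:taylor}
|p_i-u|\le Mh^2\,,\qquad|\nabla p_i-\nabla u|\le Mh
\qquad\text{on }\{d_i<\delta\}\,.
\end{equation}

\medskip

\emph{Step 2: Gluing.} Let $\delta$ be so small that $4Mh<\delta$, and define
$p=p_\delta$ by
\begin{equation}\label{eq:min}
p(x)=\min\big\{p_i(x)+h\,d_i(x):\ d_i(x)<\delta\big\}\,.
\end{equation}
By \eqref{eq:taylor}, an index with $x\in Q_i$ gives a value of at most
$u(x)+Mh^2$, whereas an index with $2Mh<d_i(x)<\delta$ gives a larger one. So the
minimum is attained only at indices with $d_i(x)\le2Mh$. It follows that, near
any point $x_0$, $p$ is the minimum over the fixed finite set
$\{i:d_i(x_0)<\delta\}$. Hence $p$ is continuous and polyhedral, with
\begin{equation}\label{eq:close}
|p-u|\le Mh^2\,,\qquad|\nabla p-\nabla u|\le(M+1)h\quad\text{almost everywhere.}
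\end{equation}
It also follows that $p=p_i$ on
$Q_i'=\{x\in Q_i:\dist(x,\partial Q_i)>2Mh\}$.

\medskip

\emph{Step 3: Energy near the grid lines.} The set
$\Sigma=\overline\Omega\setminus\bigcup_iQ_i'$ can be covered by $C/(\delta h)$
open squares of side $h$. On each of them, at most $C$ indices occur in
\eqref{eq:min}, and each $p_i+hd_i$ consists of at most $C$ affine pieces. So
within such a square, $J_{\nabla p}$ lies on at most $C$ lines and has length at
most $Ch$. By \eqref{eq:close} and the continuity of $\nabla u$, the jumps of
$\nabla p$ are at most $Ch$. With \eqref{eq:growth},
\[
\F(p,\Sigma)\le4|D\nabla p|(\Sigma)\le\frac{C}{\delta h}\,h^2=C\delta^{1/2}\,.
\]

\medskip

\emph{Step 4: Energy inside the squares.} In $Q_i'$, the gradient of $p$ jumps by
$hs_{ik}\nu_{ik}$ across the segments that make up
$\Gamma_{ik}=\{x\in Q_i':(x-x_i)\cdot\nu_{ik}\in h\Z\}$, $k=1,2$, and is locally
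constant elsewhere. For fixed $k$, the rectangles of width $h$ centered on these
segments do not overlap and lie in a square of side $\delta+h$. Thus
$h\HH^1(\Gamma_{ik})\le(\delta+h)^2$. Moreover
$|\nabla p-\nabla u(x_i)|\le C\delta$ in $Q_i'$, and
$G(v,\nu\otimes\nu)=2\nu\cdot\gm(v)^{-1}\nu$ is Lipschitz in $v$, uniformly in
$\nu\in S^1$. By \eqref{eq:F} and Lemma \ref{lem:geo} (iii),
\[
\begin{split}
\F(p,Q_i')&\le(\delta+h)^2\sum_{k=1}^2|s_{ik}|
\Big(G\big(\nabla u(x_i),\nu_{ik}\otimes\nu_{ik}\big)+C\delta\Big)\\
&\le(\delta+h)^2\Big(G\big(\nabla u(x_i),\nabla^2u(x_i)\big)+C\delta\Big)\,.
\end{split}
\]
We sum over the squares that meet $\overline\Omega$. As $h/\delta\to0$, the
resulting Riemann sums converge to
$\int_\Omega G(\nabla u,\nabla^2u)\dd x=\F(u)$. Together with Step 3 and
\eqref{eq:close}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:round}]
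Put $\e=\lambda^{-1/2}$; constants may now depend on $p$, but not on $\e$. Fix an
open square containing $\overline\Omega$, and cut it by finitely many lines into
polygons on which $p$ is affine. Their corners will be called vertices, and their
common sides edges.

\medskip

\emph{Step 1: One edge.} Let $E$ be an edge with normal $\nu$, across which
$\nabla p$ jumps from $a$ to $b\neq a$. The two adjacent faces of the graph
extend to a wedge of two half-planes. We replace its ridge by the piece of a
circular cylinder of radius $\e$ that is tangent to both half-planes. On this
piece the normal runs through the shorter great circle arc from $\NN(a)$ to
$\NN(b)$, which is $\NN([a,b])$ by the proof of Lemma \ref{lem:geo} (ii). The
rounded wedge is therefore the graph of a $C^{1,1}$ function $p_E$, whose
gradient depends only on $x\cdot\nu$ and moves monotonically through $[a,b]$. By
scaling, the cylindrical piece lies over a strip within distance $C_1\e$ of the
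line through $E$, and $|\nabla^2p_E|\le C/\e$.

On the cylinder the principal curvatures are $0$ and $\pm\lambda^{1/2}$, so that
$\lambda^{-1/2}F_\lambda(S)=2\lambda^{1/2}=2\rho^0(S)$. Elsewhere $S=0$. Hence
$f_\lambda(\nabla p_E,\nabla^2p_E)=G(\nabla p_E,\nabla^2p_E)$ almost everywhere.
By a change of variables, the integral of this function along any line parallel
to $\nu$ is
\begin{equation}\label{eq:edge}
\int_0^1G\big(a+t(b-a),(b-a)\otimes\nu\big)\dd t\,,
\end{equation}
which is the density of $\F(p,\cdot)$ on $E$ with respect to $\HH^1$.

\medskip

\emph{Step 2: The vertices.} Two edges can meet only in a vertex, and then at a
positive angle. So we can fix $R>C_1$ such that, for small $\e$, the closed
$C_1\e$-neighborhoods of the edges are disjoint outside the discs $B(z,R\e)$
around the vertices $z$, and the discs $B(z,2R\e)$ are disjoint as well. Outside
the discs $B(z,R\e)$, we replace $p$ by $p_E$ in the neighborhood of each edge
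$E$ that carries a jump. The resulting function $\tilde p$ is locally $C^{1,1}$,
with
\[
|\tilde p-p|\le2LR\e\,,\qquad|\nabla\tilde p|\le L\,,\qquad
|\nabla^2\tilde p|\le C/\e\,.
\]
Choose a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ near $[0,1]$, $\chi=1$
near $[2,\infty)$, and $|\chi'|\le2$. Define
\[
w_\lambda(x)=p(z)+\chi\Big(\frac{|x-z|}{R\e}\Big)\big(\tilde p(x)-p(z)\big)
\qquad\text{in each }B(z,2R\e)\,,
\]
and $w_\lambda=\tilde p$ elsewhere. On the annuli $R\e<|x-z|<2R\e$ we have
$|\tilde p-p(z)|\le4LR\e$. Hence $w_\lambda\in W^{2,\infty}(\Omega)$, with
$|w_\lambda-p|\le C\e$, $|\nabla w_\lambda|\le9L$ and
$|\nabla^2w_\lambda|\le C/\e$. In particular the energy density is at most
$C/\e$, and the discs $B(z,2R\e)$ contribute at most $C\e$ to the energy. Using
\eqref{eq:edge} for the strips, we conclude that
\[
\F_\lambda(w_\lambda)\le\F\big(p,\{\dist(\cdot,\Omega)\le C_1\e\}\big)+C\e\,.
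\]
The right hand side tends to $\F(p,\overline\Omega)$ as $\e\to0$.
\end{proof}

\end{document}
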